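\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of symmetry for hypersurfaces with ordered mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Yan and Yao showed that a closed connected $C^2$ hypersurface embedded in $\mathbb{R}^{n+1}$ has a horizontal hyperplane of symmetry, provided that its mean curvature is ordered along vertical chords and an exterior cylinder condition holds. This settled a conjecture of Li and Nirenberg. We give a short proof, which compares the divergence theorem in the enclosed region with a Minkowski-type identity on the hypersurface. No estimate near the points with vertical tangent hyperplane is needed, and the cylinder condition can be relaxed to transversality of the vertical chords.
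\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M\subset\mathbb{R}^{n+1}$ is an embedded $C^2$ hypersurface which is compact, connected and without boundary. We write $G$ for the bounded connected open set that it encloses, $\nu$ for the outer unit normal, and $H=\frac1n(k_1+\dots+k_n)$ for the mean curvature. The principal curvatures $k_i$ are signed so as to be positive on spheres. (To pass to the opposite convention in what follows, reflect $M$ in a horizontal hyperplane.)

By a theorem of Aleksandrov \cite{A}, $H$ is constant only when $M$ is a sphere. Li \cite{Li97} found a version for a single direction: $M$ has a horizontal hyperplane of symmetry if $H$ is the restriction of a $C^1$ function on $\mathbb{R}^{n+1}$ that is nonincreasing in $x_{n+1}$. Li and Nirenberg \cite{LN1,LN2} then asked what remains true if $H$ is only compared at the two ends of vertical segments. By a \emph{chord} we mean a connected component $\{x'\}\times(a,b)$ of the intersection of $G$ with a vertical line.

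\medskip
\noindent\textbf{Main Assumption.} $H(x',b)\le H(x',a)$ for every chord $\{x'\}\times(a,b)$.
\medskip

Examples in \cite{LN1} show that symmetry may fail without a further hypothesis at the points where $\nu$ is horizontal. It was conjectured in \cite{LN2} that it is enough for $M$ to lie on one side of each of its vertical tangent hyperplanes (Condition S). The case $n=1$ is proved in \cite{LN1}. In all dimensions, \cite[Theorem 1]{LN2} obtains symmetry for smooth $M$ by moving planes, assuming that vertical tangent lines have finite order of contact (Condition T) and that the following holds.

\medskip
\noindent\textbf{Condition LC.} Near each point where $\nu$ is horizontal, the height of $M$ over the tangent hyperplane, measured along the inner normal, is convex in the vertical variable.
\medskip

Li, Yan and Yao \cite[Theorem 1]{LYY} proved the conjecture, with Condition S relaxed as follows.

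\medskip
\noindent\textbf{Condition S'.} For some $r>0$, the set $G$ is disjoint from the cylinder $\{x: |x'-\bar x'-r\bar\nu'|=r\}$ whenever $\bar x\in M$ and $\nu(\bar x)=(\bar\nu',0)$.
\medskip

See \cite{Li22} for a survey. More recently, Ghomi \cite{Gh} treated convex $M$, for all the higher order mean curvatures, by means of mixed volumes and Steiner symmetrization. The hypothesis that we use is the following.

\medskip
\noindent\textbf{Condition C.} The normal $\nu$ is not horizontal at any endpoint of a chord.
\medskip

Each of Conditions S' and LC implies Condition C. Indeed, let $\nu(\bar x)$ be horizontal and let $L$ be the vertical line through $\bar x$. Under Condition S', $L$ lies on the cylinder, so it misses $G$. Under Condition LC, the height function is nonnegative on $L$ near $\bar x$, so $L$ misses $G$ near $\bar x$. In neither case can a chord end at $\bar x$.

\begin{thm}\label{thm1}
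If $M$ satisfies the Main Assumption and Condition C, then $M$ is invariant under reflection in a hyperplane $x_{n+1}=c$. In particular, this holds under the Main Assumption and Condition S'.
\end{thm}

The second statement is the theorem of Li, Yan and Yao. The first also shows that Condition T can be dropped from \cite[Theorem 1]{LN2}.

The proof in \cite{LYY} writes $M$ as two graphs $f_1>f_2$ and a vertical part $\hat M$, and varies the area by the shear $(f_1+f_2)e_{n+1}$. This field need not be continuous at $\hat M$, and the main work is to cut it off there. For this one shows that the projection of $M$ has a $C^{1,1}$ boundary, and that the normals of the two graphs differ by $O(\sqrt\delta)$ at distance $\delta$ from that boundary.

We avoid the shear, and with it these steps. On $M$ we use the smooth field $x_{n+1}e_{n+1}$. In $G$ we use a field $Z$, the average of the horizontal parts of $\nu$ at the two ends of a chord. Nothing has to be known about $Z$ near $\hat M$ except that $|Z|\le1$. Its flux through $\hat M$ is then at most the area of $\hat M$, and exactly this area appears in the first variation formula for $x_{n+1}e_{n+1}$. The two terms cancel.

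The variational viewpoint, the splitting of $M$, and the convexity argument at the end of the proof come from \cite{LYY}. Integrating the divergence of the normal field of a graph, and bounding its flux by area, is a classical device in capillarity; see Concus and Finn \cite{CF}, and Giusti \cite{Gi}, whose uniqueness theorem without boundary conditions is a close relative of Theorem~\ref{thm1}. Playing a Minkowski identity against an integral inequality for the enclosed region is the scheme of Ros's proof \cite{Ros} of Aleksandrov's theorem.

Section~\ref{sec2} sets up integration over the chords, and Section~\ref{sec3} proves Theorem~\ref{thm1}.

\subsection*{Notations}
We write $x=(x',x_{n+1})$ and $\nu=(\nu',\nu_{n+1})$, denote surface measure by $\sigma$, and split $M$ into
\[
M_1:=\{\nu_{n+1}>0\},\qquad M_2:=\{\nu_{n+1}<0\},\qquad \hat M:=\{\nu_{n+1}=0\}.
\]
Two textbook facts about closed $C^2$ hypersurfaces will be used. One is the first variation formula \cite[\S7]{Si}: for every $C^1$ vector field $V$ on $\mathbb{R}^{n+1}$,
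\begin{equation}\label{first_var}
\int_M \dv_M V\,d\sigma=n\int_M H\,V\cdot\nu\,d\sigma,
\end{equation}
where $\dv_M$ is the tangential divergence. The other concerns the sets $G_t:=\{x\in G:\operatorname{dist}(x,M)>t\}$ for small $t>0$ \cite[\S14.6]{GT}. The map $x\mapsto x-t\nu(x)$ is a $C^1$ diffeomorphism of $M$ onto $\partial G_t$ with Jacobian $J_t=\prod_i(1-tk_i)$, and the outer normal of $G_t$ at $x-t\nu(x)$ is $\nu(x)$.

\section{Preliminary properties of the chords}\label{sec2}

From now on we assume Condition C. Then upper endpoints of chords lie in $M_1$ and lower endpoints lie in $M_2$. Conversely, every point of $M_1\cup M_2$ is an endpoint of exactly one chord, since the vertical line crosses $M$ transversally there.

\begin{prop}\label{prop_box}
The closure of every chord lies in an open box $B\times I$, with $B\subset\mathbb{R}^n$ a ball and $I$ an interval, such that
\[
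G\cap(B\times I)=\{x:\ x'\in B,\ f_2(x')<x_{n+1}<f_1(x')\}
\]
for some $C^2$ functions $f_1,f_2:B\to I$ with $f_1>f_2$.
\end{prop}

\begin{proof}
Let the chord be $\{\bar x'\}\times(a,b)$. By the implicit function theorem, there are a small $\varepsilon>0$ and a ball $B$ centered at $\bar x'$ such that $G$ is the region below a $C^2$ graph in $B\times(b-\varepsilon,b+\varepsilon)$, and the region above a $C^2$ graph in $B\times(a-\varepsilon,a+\varepsilon)$. Since $G$ is open, we may shrink $B$ so that $B\times[a+\varepsilon,b-\varepsilon]\subset G$. Take $I=(a-\varepsilon,b+\varepsilon)$.
\end{proof}

Let $\Omega$ be the set of all chords. For a chord $\{x'\}\times(f_2,f_1)$, let $\nu_i'$ and $H_i$ be the values of $\nu'$ and $H$ at the endpoint $(x',f_i)\in M_i$. Thus $f_i,\nu_i',H_i$ are functions on $\Omega$, and $x'$ is a local coordinate on $\Omega$ by Proposition~\ref{prop_box}. With $W_i:=\sqrt{1+|\nabla f_i|^2}$, the usual formulas for graphs read
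\begin{equation}\label{graph}
\nu_1'=-\frac{\nabla f_1}{W_1},\qquad \nu_2'=\frac{\nabla f_2}{W_2},\qquad \dv\nu_i'=nH_i,
\end{equation}
\begin{equation}\label{area}
d\sigma=W_i\,dx'\ \text{ on }M_i,\qquad \nu_{n+1}\,d\sigma=dx'\ \text{ on }M_1,\qquad \nu_{n+1}\,d\sigma=-dx'\ \text{ on }M_2.
\end{equation}
By $\int_\Omega u\,dx'$ we mean the integral over $x'\in\mathbb{R}^n$ of the sum of $u$ over the chords above $x'$. (Under Condition S' one may picture $\Omega$ as the projection of $G$, but we do not need this.) Since countably many boxes cover $G$, \eqref{area} converts integrals over $M_i$ into integrals over $\Omega$. In particular $\int_\Omega W_i\,dx'=\sigma(M_i)<\infty$, so all the integrals below converge absolutely.

\section{Symmetry by the divergence theorem}\label{sec3}

Define a horizontal vector field on $G$, constant along each chord, by
\[
Z(x):=\tfrac12(\nu_1'+\nu_2',\,0),
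\]
where the right side is evaluated at the chord through $x$. In each box of Proposition~\ref{prop_box}, $Z$ is a $C^1$ function of $x'\in B$ alone. Hence $Z\in C^1(G)$, and $Z$ extends continuously to $M_1\cup M_2$. Moreover $|Z|\le 1$, and $\dv Z=\frac n2(H_1+H_2)$ by \eqref{graph}.

\begin{prop}\label{prop_flux}
Under Condition C,
\begin{equation}\label{flux}
\frac n2\int_\Omega (H_1+H_2)(f_1-f_2)\,dx'\le\int_{M_1\cup M_2}Z\cdot\nu\,d\sigma+\sigma(\hat M).
\end{equation}
\end{prop}

\begin{proof}
For small $t>0$, the divergence theorem in $G_t$ and the bound $|Z|\le1$ give
\[
\int_{G_t}\dv Z\,dx=\int_M Z(x-t\nu)\cdot\nu\,J_t\,d\sigma
\le\int_{M_1\cup M_2} Z(x-t\nu)\cdot\nu\,J_t\,d\sigma+\int_{\hat M}J_t\,d\sigma .
\]
Let $t\to0$. Since $Z$ and $\dv Z$ are bounded and $J_t\to1$ uniformly, dominated convergence shows that $\int_G\dv Z\,dx$ is at most the right side of \eqref{flux}. By Fubini's theorem, $\int_G\dv Z\,dx$ equals the left side.
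\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Translate $M$ so that $x_{n+1}>0$ on $M$. The field $V=x_{n+1}e_{n+1}$ has $\dv_MV=1-\nu_{n+1}^2=|\nu'|^2$. On $\hat M$ we have $|\nu'|=1$ and $V\cdot\nu=0$. So \eqref{first_var} and \eqref{area} give
\begin{equation}\label{mink}
\int_{M_1\cup M_2}|\nu'|^2\,d\sigma+\sigma(\hat M)=n\int_\Omega(H_1f_1-H_2f_2)\,dx'.
\end{equation}
Add \eqref{flux} and \eqref{mink}. The term $\sigma(\hat M)$ cancels, and we are left with
\begin{equation}\label{key}
\int_{M_1\cup M_2}\big(|\nu'|^2-Z\cdot\nu\big)\,d\sigma\le\frac n2\int_\Omega(H_1-H_2)(f_1+f_2)\,dx'\le0,
\end{equation}
where the last step uses $H_1\le H_2$ and $f_1+f_2>0$.

The integrand on the left of \eqref{key} equals $\frac12(\nu_1'-\nu_2')\cdot\nu_1'$ on $M_1$ and $-\frac12(\nu_1'-\nu_2')\cdot\nu_2'$ on $M_2$. By \eqref{area} and \eqref{graph}, the left side is therefore $\frac12\int_\Omega F\,dx'$, where
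\[
F:=(\nu_1'-\nu_2')\cdot(W_1\nu_1'-W_2\nu_2')
=\bigg(\frac{p}{\sqrt{1+|p|^2}}-\frac{q}{\sqrt{1+|q|^2}}\bigg)\cdot(p-q)
\]
with $p:=\nabla f_1$ and $q:=-\nabla f_2$. The map $p\mapsto p/\sqrt{1+|p|^2}$ is the gradient of the strictly convex function $\sqrt{1+|p|^2}$. Hence $F\ge0$, with equality only where $p=q$. As $F$ is continuous, \eqref{key} forces $\nabla(f_1+f_2)=0$ in every box.

Thus the height $\frac12(f_1+f_2)$ of the midpoint of the chord through $x$ is a locally constant function of $x\in G$. Since $G$ is connected, it is a constant $c$. Reflection in the hyperplane $x_{n+1}=c$ maps every chord to itself, so it preserves $G$ and $M=\partial G$.
\end{proof}

\end{document}
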